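\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The non-reversible Eyring--Kramers formula]
{A short proof of the Eyring--Kramers formula for non-reversible
metastable diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp estimates of Landim, Mariani and Seo
for the capacity and the mean transition time between the two wells of
a non-reversible diffusion. The equilibrium potential is controlled
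through its energy, by the Cauchy--Schwarz and Poincar\'e inequalities.
The argument needs fewer hypotheses at infinity and gives a relative
error of order $\sqrt\e$.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\colon\bb R^d\to\bb R$ be a potential with two local minima
$m_1$, $m_2$, and let $\bb M$ be a matrix whose symmetric part
$\bb S=(\bb M+\bb M^\dagger)/2$ is positive definite. The diffusion
\begin{equation}\label{sde}
dX_t\;=\;-\,\bb M^\dagger\nabla U(X_t)\,dt\;+\;\sqrt{2\e}\;\bb S^{1/2}\,dW_t
\end{equation}
preserves the measure $e^{-U/\e}dx$, and it is reversible when $\bb M$
is symmetric. The Eyring--Kramers formula \cite{E,K} describes, as
$\e\to0$, the mean time it needs to travel from $m_1$ to a neighborhood
of $m_2$.

For reversible diffusions, the formula was proved by Bovier, Eckhoff,
Gayrard and Klein \cite{BEGK}, and its spectral version by Helffer,
Klein and Nier \cite{HKN}. Bouchet and Reygner \cite{BR} found the
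non-reversible prefactor by a formal computation. Landim, Mariani and
Seo \cite{LMS} established it for \eqref{sde}, by way of Dirichlet and
Thomson principles for non-selfadjoint operators. Lee and Seo
\cite{LeeS} then showed that such principles can be avoided: it suffices
to pair the equilibrium potential $h$ with one test function. Nectoux
\cite{N} has recently carried their method over to non-Gibbsian
diffusions. The last two works cover drifts which are not considered
here.

In \cite{LMS,LeeS,N} an integration by parts expresses the capacity
through the values of $h$ near the saddle point, and a separate theory
of pointwise bounds on $h$ is required. In \cite{LMS} it rests on Green
functions and on a comparison of $h$ with a ratio of capacities, each of
which has to be estimated in turn. Pointwise bounds are used again to
show that the deeper well contributes little to the mean transition
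time.

We prove the two theorems of \cite{LMS} without this theory. Two
observations replace it. First, in suitable linear coordinates the
current of the test function is close, in the norm dual to the energy,
to a flow along parallel segments of fixed length. These segments end
strictly below the height of the saddle, where the Poincar\'e inequality
controls any function of small energy. The result is one inequality,
Proposition \ref{key}, which holds for all functions and gives both
bounds on the capacity at once. Second, the energy of $\sqrt h$,
suitably regularized, exceeds that of $h$ only by a factor of order
$1/\e$. The same Poincar\'e inequality therefore disposes of the deeper
well. No mollification, mesoscopic scale or determinant identity is
needed.

Several ingredients are borrowed. The reduction of the transition time
to a capacity and to a local regularity estimate comes from
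\cite{BEGK,LMS}, and the use of a single test function from \cite{LeeS}.
The Gaussian profile of this function is that of \cite{LS,LMS}. Le
Peutrec and Michel \cite{LM} used it on neighborhoods of fixed size to
compute small eigenvalues with relative error $O(\sqrt\e)$, and
cylinders along the unstable direction appear in \cite{N}. In the
reversible case, integration along parallel lines gives the lower bound
of \cite{BEGK}, Menz and Schlichting \cite{MS} combine local Poincar\'e
inequalities with a transport through the saddle, and Wang and Zhu
\cite{WZ} deduce from its energy that $h$ is almost constant in two
wells of equal depth. Lemma \ref{poinc} is an estimate of
Holley--Kusuoka--Stroock type \cite{HKS}. Testing an equation against a
nonlinear function of its solution is a classical device, see \cite{Mo}.

\section{Notation and Results}\label{sec2}

\noindent{\bf The potential.} Let $d\ge2$. We assume that
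\begin{itemize}
\item[(P1)] $U\in C^3(\bb R^d)$, $U(x)\to\infty$ as $|x|\to\infty$, and
$Z_\e=\int e^{-U/\e}dx$ is finite for every $\e>0$.
\item[(P2)] The critical set of $U$ is finite and contains exactly two
local minima, $m_1$ and $m_2$. Both are non-degenerate, and
$U(m_2)\le U(m_1)$.
\end{itemize}
Let $H>U(m_1)$ be the infimum, over all paths from $m_1$ to $m_2$, of
the maximum of $U$ along the path. Every connected component of a set
$\{U<b\}$ contains a local minimum. Hence $\{U<H\}$ has two components
$\mc W_1\ni m_1$ and $\mc W_2\ni m_2$, and
\begin{equation}\label{conn}
\mc W_i\cap\{U<b\}\ \text{ is connected and contains $m_i$, unless it
is empty.}
\end{equation}
As there is no local minimum at height $H$, we have
$\{U\le H\}=\overline{\mc W}_1\cup\overline{\mc W}_2$. The points of
$\mf S=\overline{\mc W}_1\cap\overline{\mc W}_2$ are called gates. The
last assumption is that
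\begin{itemize}
\item[(P3)] $\mf S$ is a non-empty set of non-degenerate critical points
of index one.
\end{itemize}

For $\sigma\in\mf S$, let $\bb L_\sigma=\Hess U(\sigma)$. The matrices
$\bb L_\sigma\bb M$ and $\bb L_\sigma\bb M^\dagger$ have the same
spectrum and a negative determinant, so they share a negative eigenvalue
$-\mu_\sigma$. It is unique \cite{LS}, although the proofs use only its
existence. Set
\begin{equation*}
\omega(\sigma)\;=\;\frac{\mu_\sigma}{\sqrt{-\det\bb L_\sigma}}\;,\qquad
T_\e\;=\;\frac{(2\pi\e)^{d/2}}{2\pi}\,e^{-H/\e}
\sum_{\sigma\in\mf S}\omega(\sigma)\;.
\end{equation*}
Neither the hypotheses nor these constants change when $\bb M$ is
transposed. In particular, the results hold equally for the drift
$-\bb M\nabla U$.

\smallskip\noindent{\bf The main results.} The generator of \eqref{sde}
is
\begin{equation*}
\mc L f\;=\;\e\,e^{U/\e}\,\nabla\cdot\big(e^{-U/\e}\,\bb M\nabla f\big)\;.
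\end{equation*}
Write $B_r(x)$ for the open ball of center $x$ and radius $r$, and
$B_r=B_r(0)$. Fix $\kappa>0$. Let $\mc V_1$, $\mc V_2$ be domains with
$C^{2,\alpha}$ boundaries, possibly depending on $\e$, such that
\begin{equation*}
B_\e(m_i)\;\subset\;\mc V_i\;\subset\;\mc W_i\cap\{U<H-\kappa\}\;.
\end{equation*}
Let $\tau_i$ be the hitting time of $\mc V_i$. Since the boundary is
regular, it is almost surely also that of $\overline{\mc V}_i$. The
equilibrium potential is $h(x)=\bb P_x[\tau_1<\tau_2]$, and the capacity
is
\begin{equation*}
\capa(\mc V_1,\mc V_2)\;=\;\frac{\e}{Z_\e}\int_{\partial\mc V_1}
(\bb M\nabla h\cdot n)\;e^{-U/\e}\,dS\;,
\end{equation*}
where $dS$ is the surface measure and the unit normal $n$ points into
$\mc V_1$.

\begin{theorem}\label{thm1}
Under {\rm(P1)--(P3)}, as $\e\to0$,
\begin{equation*}
\capa(\mc V_1,\mc V_2)\;=\;[1+O(\sqrt\e)]\;\frac{T_\e}{Z_\e}\;\cdot
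\end{equation*}
\end{theorem}

\begin{theorem}[Eyring--Kramers formula]\label{thm2}
Under {\rm(P1)--(P3)}, as $\e\to0$,
\begin{equation}\label{ek}
\bb E_{m_1}[\tau_2]\;=\;[1+O(\sqrt\e)]\;
\frac{2\pi\,e^{[H-U(m_1)]/\e}}{\sqrt{\det\Hess U(m_1)}}\,
\Big(\sum_{\sigma\in\mf S}\omega(\sigma)\Big)^{-1}\;.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 5.1 and 5.2 of \cite{LMS}. The growth
conditions imposed there on $\nabla U$ and $\Delta U$ are dropped, and
the error $O(\e^{1/2}|\log\e|^{3/2})$ of \cite[Remark 5.3]{LMS} loses
its logarithm. The variational principles of \cite{LMS} are neither used
nor reproved.
\end{remark}

\begin{remark}
In \cite{LMS} the gates are introduced as the smallest subset of
$\{U=H\}$ met by all paths from $m_1$ to $m_2$ in $\{U\le H\}$. As noted
there, this set is $\mf S$. Indeed, every such path meets $\mf S$.
Conversely, a point $\sigma\in\mf S$ is critical, because $\{U<H\}$ is
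connected near a regular point. Take a closed ball around $\sigma$ with
no other critical point. The descending gradient lines issued from
points of $\mc W_i$ which tend to $\sigma$ leave the ball, after times
which diverge. A limit of their exit points has a backward orbit which
stays in the ball, and which therefore tends to $\sigma$ and lies in
$\mc W_i$. Hence some path from $m_1$ to $m_2$ reaches the height $H$
only at $\sigma$.
\end{remark}

\noindent{\bf The energy.} Let $\gamma(dx)=e^{-U(x)/\e}dx$. For
Lipschitz functions $f$, $g$ on $\bb R^d$, set
\begin{equation*}
\mc E(f,g)\;=\;\e\int\nabla f\cdot\bb M\nabla g\;d\gamma\;,\qquad
\|f\|^2\;=\;\mc E(f,f)\;.
\end{equation*}
The energy $\|f\|^2$ is comparable to $\e\int|\nabla f|^2d\gamma$, so
that $|\mc E(f,g)|\le C\|f\|\,\|g\|$. From now on $\e$ is small. The
positive constants $c$, $C$, and those implicit in $O(\cdot)$, do not
depend on $\e$, on the sets $\mc V_i$, or on the radius $R$ introduced
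below.

\smallskip\noindent{\bf Elliptic estimates.} We use three textbook
facts. Let $D$ be a bounded open set with $C^{2,\alpha}$ boundary, let
$\mc A=\tr(\bb S\nabla^2)+b\cdot\nabla$ with $b\in C^1(\overline D)$,
and let $k\in\bb R$. In these three statements $C$ depends only on
$\bb S$, $\alpha$, the sets involved and a bound on $\|b\|_{C^1}$.
\begin{itemize}
\item[(E1)] The equation $\mc Au=k$, with locally constant boundary
data, has a unique solution in $C^{2,\alpha}(\overline D)$, and
$\sup_D|u|\le\sup_{\partial D}|u|+C|k|$
\cite[Theorems 6.14 and 3.7]{GT}.
\item[(E2)] If $u\in C^{2,\alpha}(\overline D)$ and $\mc Au=k$, the
$C^{2,\alpha}$ norm of $u$ is at most $C(\sup_D|u|+|k|)$ on a compact
subset of $D$, and also near a component of $\partial D$ on which $u$ is
constant \cite[Corollaries 6.3 and 6.7]{GT}.
\item[(E3)] If $u\ge0$ and $\mc Au=0$ in $B_{2r}(x)\subset D$, then
$\sup_{B_r(x)}u\le C\inf_{B_r(x)}u$ \cite[Corollary 9.25]{GT}.
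\end{itemize}
It\^o's formula identifies the solutions given by (E1) with the exit
probabilities and mean exit times which appear below.

\smallskip
Section \ref{sec3} derives Theorem \ref{thm1} from Proposition
\ref{key}. Section \ref{sec4} contains the Poincar\'e inequality and the
computation of the integral of the equilibrium potential. Proposition
\ref{key} is proved in Section \ref{sec5}, and Theorem \ref{thm2} in
Section \ref{sec6}.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $\mc C$ be the set of Lipschitz functions on $\bb R^d$ equal to $1$
on $\mc V_1$ and to $0$ on $\mc V_2$. The main estimate is the
following.

\begin{proposition}\label{key}
There exists $p\in\mc C$, supported in a compact set which does not
depend on $\e$, such that
\begin{equation*}
\big|\,\mc E(p,f)-T_\e\,\big|\;\le\;C\sqrt\e\,\big(T_\e+\|f\|^2\big)
\quad\text{for all } f\in\mc C\;.
\end{equation*}
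\end{proposition}

To work in bounded domains, we stop the process at its exit time
$\zeta_R$ from $B_R$, where $R$ is so large that $B_{R-1}$ contains
$\{U\le H\}$ and the support of $p$. The function
$h_R(x)=\bb P_x[\tau_1<\tau_2\wedge\zeta_R]$ belongs to $\mc C$,
vanishes outside $B_R$, and solves $\mc Lh_R=0$ in
$B_R\setminus(\overline{\mc V}_1\cup\overline{\mc V}_2)$. By the
divergence theorem, if $f$ is Lipschitz and vanishes on $\mc V_2$ and
outside $B_R$,
\begin{equation}\label{green}
\mc E(f,h_R)\;=\;\int_{\partial\mc V_1}f\,d\nu_R\;,\quad\text{where}\quad
d\nu_R\;=\;\e\,(\bb M\nabla h_R\cdot n)\,e^{-U/\e}\,dS\;.
\end{equation}
The measure $\nu_R$ is non-negative, because $h_R$ attains its maximum
at every point of $\partial\mc V_1$, where $\nabla h_R$ is thus a
non-negative multiple of $n$. Denote its total mass by $c_R$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{green}, $\mc E(p,h_R)=c_R=\|h_R\|^2$. Proposition \ref{key}
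with $f=h_R$ reads $|c_R-T_\e|\le C\sqrt\e\,(T_\e+c_R)$, so that
\begin{equation}\label{cR}
\|h_R\|^2\;=\;c_R\;=\;[1+O(\sqrt\e)]\,T_\e\;.
\end{equation}
Fix $\e$ and let $R\to\infty$. Then $h_R\uparrow h$, and by (E2) in a
fixed collar of $\partial\mc V_1$ the gradients converge uniformly on
$\partial\mc V_1$. Hence $c_R\to Z_\e\capa(\mc V_1,\mc V_2)$.
\end{proof}

\section{The equilibrium potential}\label{sec4}

We begin with a crude Poincar\'e inequality in the wells. It is the only
result of this section used in the proof of Proposition \ref{key}.

\begin{lemma}\label{poinc}
Let $K$ be a compact subset of $\mc W_i$ and let $\eta>0$. There exists
$C$ such that, for all small $\e$ and all Lipschitz functions $f$ which
vanish on $B_\e(m_i)$,
\begin{equation*}
\int_Kf^2\,d\gamma\;\le\;C\,e^{\eta/\e}\,\|f\|^2\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $D\supset B_\e(m_i)$ be a connected finite union of open balls, and
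let $\bar f$ be the Lebesgue average of $f$ on $D$. The inequality
$\int_D(f-\bar f)^2dx\le C_D\int_D|\nabla f|^2dx$ holds, since it holds
for balls and passes from two overlapping open sets to their union. Its
left-hand side is at least $|B_\e|\,\bar f^{\,2}$. Therefore,
\begin{equation}\label{flat}
\int_Df^2\,dx\;\le\;C_D'\,\e^{-d}\int_D|\nabla f|^2\,dx\;.
\end{equation}
Let $x\in K$. By \eqref{conn}, we may choose such a set $D$ inside
$\{U<U(x)+\eta/3\}$, independent of $\e$, which contains $m_i$ and a
ball $B\ni x$ on which $U>U(x)-\eta/3$. Inserting the weights in
\eqref{flat} gives
$\int_Bf^2d\gamma\le C\e^{-d-1}e^{2\eta/3\e}\|f\|^2$. Finitely many of
these balls cover $K$.
\end{proof}

\begin{proposition}\label{mass}
Uniformly in $R$,
\begin{equation}\label{eqmass}
\int h_R\,d\gamma\;=\;[1+O(\sqrt\e)]\;
\frac{(2\pi\e)^{d/2}\,e^{-U(m_1)/\e}}{\sqrt{\det\Hess U(m_1)}}\;\cdot
\end{equation}
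\end{proposition}

\begin{proof}
Let $\eta=[H-U(m_1)]/2$, $a=H-\eta=U(m_1)+\eta$, and
$K_i=\mc W_i\cap\{U\le a\}$. By Laplace's method, $\gamma(K_1)$ is given
by the right-hand side of \eqref{eqmass}. We show that
$\int h_R\,d\gamma-\gamma(K_1)$ is exponentially smaller.

The complement of $K_1\cup K_2$ has measure
$\gamma(U>a)\le Z_1e^{a}e^{-a/\e}$. On $K_1$, by the Cauchy--Schwarz
inequality, Lemma \ref{poinc} and \eqref{cR},
\begin{equation*}
\int_{K_1}(1-h_R)\,d\gamma\;\le\;
C\big\{\gamma(K_1)\,e^{\eta/\e}\,T_\e\big\}^{1/2}
\;\le\;C\,e^{-[U(m_1)+\eta/2]/\e}\;.
\end{equation*}
To treat $K_2$, let $\delta=e^{-[H-U(m_2)]/\e}$ and
$f=\sqrt{h_R+\delta}-\sqrt\delta$. By the chain rule, \eqref{green} and
\eqref{cR},
\begin{equation*}
4\,\|f\|^2\;=\;\mc E\big(\log(1+h_R/\delta),\,h_R\big)
\;=\;c_R\log(1+1/\delta)\;\le\;C\,T_\e/\e\;\le\;C\,e^{-H/\e}\;.
\end{equation*}
Since $f$ vanishes on $\mc V_2$ and $h_R\le2f^2+2\delta$, Lemma
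\ref{poinc} yields
\begin{equation*}
\int_{K_2}h_R\,d\gamma\;\le\;C\,e^{(\eta-H)/\e}+2\delta\,\gamma(K_2)
\;\le\;C\,e^{-a/\e}\;. \qedhere
\end{equation*}
\end{proof}

\section{The test function}\label{sec5}

\noindent{\bf Coordinates at a gate.} Fix $\sigma\in\mf S$, and omit it
from the notation when possible. Let $v\ne0$ satisfy
$\bb L\bb M^\dagger v=-\mu v$, and set $u=\bb M^\dagger v/\mu$, so that
$\bb Lu=-v$. Since $u\cdot v=v\cdot\bb Sv/\mu>0$, we may normalize $v$
by $u\cdot v=1$. Then $u\cdot\bb Lu=-1$, and $v^\perp$ is the
$\bb L$-orthogonal complement of $u$. As $\bb L$ is non-degenerate of
index one, it is positive definite on $v^\perp$. Choose an
$\bb L$-orthonormal basis $e_2,\dots,e_d$ of $v^\perp$, and define
coordinates $z=(t,y)\in\bb R\times\bb R^{d-1}$ by
$x=\sigma+tu+\sum_jy_je_j$.

In the basis $(u,e_2,\dots,e_d)$ the form $\bb L$ has matrix
$\mathrm{diag}(-1,1,\dots,1)$, and $t=v\cdot(x-\sigma)$. Hence, with
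$\nabla$ still denoting the gradient in $x$,
\begin{gather}
U\;=\;H-\frac{t^2}2+\frac{|y|^2}2+\rho(z)\;,\qquad\rho(z)=O(|z|^3)\;,
\label{taylor}\\
dx\;=\;\frac{dz}{\sqrt{-\det\bb L}}\;,\qquad
\nabla t\cdot\bb M\nabla f\;=\;\mu\,u\cdot\nabla f\;=\;\mu\,\partial_tf\;.
\label{oned}
\end{gather}
The two identities in \eqref{oned} produce the constant
$\omega(\sigma)$.

Fix $r>0$, independent of $\e$, so small that the sets
$\mc N_\sigma=\{|z|<3r\}$ are disjoint and that, on each of them,
$|\rho|\le|z|^2/4$, $U>H-\kappa$, and $U$ is convex in $y$. On $\mc N$,
\begin{equation}\label{cone}
-\tfrac34\,t^2+\tfrac14\,|y|^2\;\le\;U-H\;\le\;
-\tfrac14\,t^2+\tfrac34\,|y|^2\;.
\end{equation}
The section of $\mc N\cap\{U<H\}$ at a given $t\in(-3r,3r)$ is empty if
$t=0$. Otherwise it is convex and contains $y=0$. This set has therefore
two components, distinguished by the sign of $t$. As $\sigma$ lies in
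the closure of both wells, these components are $\mc N\cap\mc W_1$ and
$\mc N\cap\mc W_2$. Replacing $v$ by $-v$ if necessary,
\begin{equation}\label{sides}
\mc N\cap\mc W_1\subset\{t>0\}\;,\qquad\mc N\cap\mc W_2\subset\{t<0\}\;.
\end{equation}

\smallskip\noindent{\bf Definition of $p$.} Consider the cylinders
$Q_\sigma=\{|t|<r,\,|y|<2r\}$, whose closures lie in $\mc N_\sigma$, and
let $\mc Q$ be their union. By \eqref{cone}, $U>H$ on their lateral
boundaries. Fix $\chi\in C_c^\infty(\bb R^d)$ which vanishes on these
boundaries and equals $1$ near $\{U\le H\}$.

Let $F_1$ be the union of $\overline{\mc W}_1\setminus\mc Q$ and of the
faces $t=r$ of the closed cylinders. Define $F_2$ in the same way from
$\overline{\mc W}_2$ and the faces $t=-r$. These compact sets are
disjoint, by \eqref{sides} and because $\mf S\subset\mc Q$. Fix a smooth
function $g$ equal to $1$ near $F_1$ and to $0$ near $F_2$. Set
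\begin{equation*}
p\;=\;\begin{cases}\chi\,\varphi(t)&\text{on each }Q_\sigma\,,\\
\chi\,g&\text{outside }\mc Q\,,\end{cases}
\qquad\text{where}\quad
\varphi(t)\;=\;\frac1{N_\e}\int_{-r}^te^{-s^2/2\e}\,ds
\end{equation*}
and $N_\e=[1+O(e^{-c/\e})]\sqrt{2\pi\e}$ is such that $\varphi(r)=1$.

The two expressions agree on $\partial\mc Q$, and $\mc V_i\subset F_i$.
Thus $p\in\mc C$. Moreover, $\chi g$ is constant near each point of
$\{U\le H\}\setminus\mc Q\subset F_1\cup F_2$. Hence, almost everywhere,
\begin{equation}\label{gradp}
\nabla p\;=\;\sum_{\sigma\in\mf S}\mathbf 1_{Q_\sigma}\,\varphi'(t)\,\nabla t
\;+\;\Theta\;,
\end{equation}
where $|\Theta|\le C\e^{-1/2}$ and $\Theta$ vanishes outside a fixed
compact subset of $\{U>H\}$.

\begin{proof}[Proof of Proposition \ref{key}]
Fix $f\in\mc C$. Call a term negligible if its square is at most
$C\e\,T_\e\|f\|^2$. Such a term is bounded by
$C\sqrt\e\,(T_\e+\|f\|^2)$. By the Cauchy--Schwarz inequality, the
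contribution of $\Theta$ to $\mc E(p,f)$ has square at most
$Ce^{-(H+c)/\e}\|f\|^2$, and is negligible.

By \eqref{taylor} and \eqref{oned}, the contribution of a gate $\sigma$
in \eqref{gradp} is exactly
\begin{equation*}
I\;=\;A\int_Q\partial_tf\;e^{-|y|^2/2\e}\,e^{-\rho/\e}\,dz\;,\qquad
A\;=\;\frac{\e\,\omega(\sigma)}{N_\e}\,e^{-H/\e}\;\le\;C\sqrt\e\,e^{-H/\e}\;.
\end{equation*}
Note that the Gaussian factors in $t$ have cancelled. We compare $I$
with
\begin{equation*}
J\;=\;A\int_Q\partial_tf\;e^{-|y|^2/2\e}\,\psi\,dz\;,\qquad
\psi(z)\;=\;\min\{1,\,2-2|t|/r\}\;\mathbf 1\{|y|\le r/4\}\;.
\end{equation*}

\smallskip\noindent{\it Step 1: $I-J$ is negligible.} Since
$\e\int_Q(\partial_tf)^2e^{-U/\e}dz\le C\|f\|^2$, the Cauchy--Schwarz
inequality and \eqref{taylor} give
\begin{equation}\label{cs}
(I-J)^2\;\le\;C\,e^{-H/\e}\,\|f\|^2\int_Qe^{-|z|^2/2\e}\,
\big(e^{-\rho/2\e}-\psi\,e^{\rho/2\e}\big)^2\,dz\;.
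\end{equation}
If $|z|\le r/4$, then $\psi=1$ and the square in the integrand is at
most $(\rho/\e)^2e^{|\rho|/\e}$. If $|z|>r/4$, it is at most
$e^{|\rho|/\e}$. In both cases it is bounded by
$C\e^{-2}|z|^6e^{|z|^2/4\e}$. The integral is thus at most
$C\e^{-2}\int_{\bb R^d}|z|^6e^{-|z|^2/4\e}dz\le C\e^{1+d/2}$, as
required.

\smallskip\noindent{\it Step 2: the value of $J$.} Let
$K_\pm=\{r/2\le\pm t\le r,\ |y|\le r/4\}$. An integration by parts in
$t$ gives
\begin{equation*}
J\;=\;\frac{2A}r\,\Big\{\int_{K_+}f\,e^{-|y|^2/2\e}\,dz
\;-\;\int_{K_-}f\,e^{-|y|^2/2\e}\,dz\Big\}\;.
\end{equation*}
By \eqref{cone}, $U\le H-2\eta$ on $K_\pm$, where $\eta=r^2/128$. By
\eqref{sides}, $K_+\subset\mc W_1$ and $K_-\subset\mc W_2$. Lemma
\ref{poinc}, applied to $1-f$ and to $f$, shows that
\begin{equation*}
\int_{K_+}(1-f)^2\,dz\;+\;\int_{K_-}f^2\,dz\;\le\;
C\,e^{(H-\eta)/\e}\,\|f\|^2\;.
\end{equation*}
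Replace $f$ by $1$ on $K_+$ and by $0$ on $K_-$. This changes $J$ by a
term whose square is at most $Ce^{-(H+\eta)/\e}\|f\|^2$, which is
negligible. What remains is
\begin{equation*}
A\int_{|y|\le r/4}e^{-|y|^2/2\e}\,dy\;=\;[1+O(e^{-c/\e})]\;
\frac{(2\pi\e)^{d/2}}{2\pi}\,e^{-H/\e}\,\omega(\sigma)\;.
\end{equation*}
The sum of these quantities over $\sigma\in\mf S$ is
$[1+O(e^{-c/\e})]\,T_\e$.
\end{proof}

\begin{remark}
As in \cite[Remark 5.6]{LMS}, the matrix in the definition of $\mc L$
may be a bounded, uniformly positive-definite $C^2$ function
$\bb M(x)$. Define $\mu_\sigma$ from $\bb M(\sigma)$. The last identity
in \eqref{oned} then holds up to $O(|z|\,|\nabla f|)$. This adds
$C\int|z|^2e^{-|z|^2/4\e}dz=O(\e^{1+d/2})$ to the integral in
\eqref{cs}. Since (E1)--(E3) hold for such coefficients, the rest of the
proofs is unchanged.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

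The statement does not involve $\mc V_1$, and we take
$\mc V_1=B_\e(m_1)$. The function $w_R(x)=\bb E_x[\tau_2\wedge\zeta_R]$
solves $\mc Lw_R=-1$ in $B_R\setminus\overline{\mc V}_2$ and vanishes
elsewhere. The first lemma says that it is almost constant on $\mc V_1$.
The second one removes the stopping at $\zeta_R$.

\begin{lemma}\label{osc}
If $|x-m_1|\le\e$, then
$|w_R(x)-w_R(m_1)|\le C\sqrt\e\,[1+w_R(m_1)]$.
\end{lemma}

\begin{proof}
The non-negative function $w(\xi)=w_R(m_1+\sqrt\e\,\xi)$ solves
$\mc Aw=-1$ in $B_2$, with drift
$b(\xi)=-\e^{-1/2}\,\bb M^\dagger\nabla U(m_1+\sqrt\e\,\xi)$. As
$\nabla U(m_1)=0$, this drift is bounded in $C^1(\overline B_2)$,
uniformly in $\e$. Let $w_0$ solve the same equation with zero boundary
values. By (E1), $|w_0|\le C$. By the maximum principle, $w-w_0\ge0$,
and (E3) applied to this difference gives $\sup_{B_1}w\le C[1+w(0)]$. By
(E2), $|\nabla w|\le C[1+w(0)]$ on $B_{1/2}$. It remains to note that
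$|x-m_1|\le\e$ means $|\xi|\le\sqrt\e$.
\end{proof}

\begin{lemma}\label{rec}
For fixed $\e$, the process started at $m_1$ reaches $\mc V_2$ before
any explosion, and $w_R(m_1)\uparrow\bb E_{m_1}[\tau_2]$ as
$R\to\infty$.
\end{lemma}

\begin{proof}
Let $k_R(x)=\bb P_x[\zeta_R<\tau_2]$ and
$g_R(x)=\min\{1,(|x|-R+1)^+\}$. In $B_R\setminus\overline{\mc V}_2$ we
have $\mc Lk_R=0$, and elsewhere $k_R=g_R$. Hence
$\mc E(k_R-g_R,k_R)=0$, so that $\|k_R\|\le C\|g_R\|$. This bound
vanishes as $R\to\infty$, because $\gamma$ is finite. By \eqref{flat}
with $i=2$, $k_R\to0$ in $L^2$ of any fixed ball, and by (E3),
$k_R(m_1)\to0$. Thus, almost surely, $\tau_2\le\zeta_R$ for some $R$.
The last claim follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $h_R^*$, $\nu_R^*$, $c_R^*$ be the objects of Section \ref{sec3} for
the matrix $\bb M^\dagger$. Transposing $\bb M$ exchanges the arguments
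of $\mc E$. By \eqref{green}, and then by the divergence theorem and the
equation for $w_R$,
\begin{equation*}
\int_{\partial\mc V_1}w_R\,d\nu_R^*\;=\;\mc E(h_R^*,w_R)
\;=\;\int h_R^*\,d\gamma\;.
\end{equation*}
Since $\nu_R^*/c_R^*$ is a probability measure on $\partial B_\e(m_1)$,
Lemma \ref{osc} gives
\begin{equation*}
[1+O(\sqrt\e)]\,w_R(m_1)\;+\;O(\sqrt\e)\;=\;
\frac1{c_R^*}\int h_R^*\,d\gamma\;.
\end{equation*}
By \eqref{cR} and Proposition \ref{mass}, applied to $\bb M^\dagger$,
the last expression has the form of the right-hand side of \eqref{ek}.
It diverges as $\e\to0$, so it absorbs the additive error. Therefore
\eqref{ek} holds for $w_R(m_1)$, uniformly in $R$. Letting $R\to\infty$
and using Lemma \ref{rec} proves the theorem.
\end{proof}

\end{document}
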